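\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tp}{\tilde p}
\newcommand{\Dgk}{\Delta_{\ge 1/k}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof that Profile Maximum Likelihood is Optimal\\ for Distribution Property Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropy, support size, support coverage, and distance to uniformity can all be estimated from the optimal number of samples by plugging in one distribution, the profile maximum likelihood (PML). Existing proofs of this theorem of Acharya, Das, Orlitsky, and Suresh rely on specialized minimax estimators or on piecing together local polynomial approximations.

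We give a short proof that uses neither. A binomial expansion and McDiarmid's inequality show that, from $n$ samples, PML reproduces about $\sqrt{n\log n}$ Chebyshev moments of the unknown distribution. The four guarantees then follow by truncating three explicit cosine series. The proof covers approximate PML and the accuracy range of the original theorem.
\end{abstract}

\section{Introduction}

\subsection{Property estimation}

Many questions about large-alphabet data ask for a single number describing the source, such as its entropy or the number of symbols it can produce. Write $\Delta$ for the set of discrete distributions. A \emph{property} assigns a real number $f(p)$ to a distribution $p$, and is \emph{symmetric} if renaming the symbols does not affect it. The task is to approximate $f(p)$ to within $\eps$ from independent samples $X^n=X_1,\ldots,X_n$ of $p$.

A \emph{plug-in} estimator fits a distribution $\hat p$ to the data and reports $f(\hat p)$. For the properties below, the empirical distribution is a wasteful choice of $\hat p$. \emph{Profile maximum likelihood} (PML)~\cite{OSVZ04} instead forgets the names of the symbols and chooses the distribution under which the remaining data are most likely.

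\subsection{Prior results}

The following four sample complexities were first determined by separate methods, and are collected in Table~\ref{tab}. Throughout, logarithms are natural and $k,m\ge2$ are integers.

\begin{description}
\item[Support size] $S(p)=|\{x:p(x)>0\}|$ is studied over the class $\Dgk$ of distributions with no probability in $(0,1/k)$~\cite{VV11a,WY19}.
\item[Support coverage] $S_m(p)=\sum_x\bigl(1-(1-p(x))^m\bigr)$, the mean number of distinct symbols among $m$ draws, is studied over all of $\Delta$~\cite{OSW16}.
\item[Entropy] $H(p)=-\sum_xp(x)\log p(x)$ is studied over the class $\Delta_k$ of distributions with at most $k$ symbols~\cite{VV11a,JVHW15,WY16}.
\item[Distance to uniform] $\|p-u\|_1=\sum_{x\in\cX}|p(x)-1/k|$ is studied over the class $\Delta_\cX$ of distributions on a known $k$-element set $\cX$~\cite{VV11b,JHW18}.
\end{description}

Acharya, Das, Orlitsky, and Suresh~\cite{ADOS17} proved that PML attains all four rates. They showed that PML inherits the accuracy of any profile-based estimator whose failure probability is small enough. Most of the work lies in supplying such estimators. For support and coverage they adapt the smoothed Good--Toulmin estimator. For entropy and distance to uniformity they modify estimators based on sample splitting and best polynomial approximation. In each case the bias analysis is imported from the papers above.

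Later analyses extend the theorem. Charikar, Shiragur, and Sidford~\cite{CSS19} apply similar estimators to a variant of PML. Hao and Orlitsky~\cite{HO19} treat Lipschitz properties through the dual linear program of~\cite{VV11b}. Han and Shiragur~\cite{HS21} avoid sample splitting by smoothly joining local polynomial approximations, and use chaining to show that exact PML is optimal for $\eps\gg n^{-1/3}$.

\subsection{New results}

We reprove the theorem of~\cite{ADOS17} without using any estimator of the four properties.

\begin{theorem}[Informal]
With $n$ samples, approximate PML matches on the order of $\sqrt{n\log n}$ Chebyshev moments of $p$. This alone makes it sample-optimal for all four properties.
\end{theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Property & $f(p)$ & $\cP$ & $K$ & $D$ & Optimal rate $n_*=D/\log K$\\ \hline
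Entropy & $H(p)$ & $\Delta_k$ & $k$ & $k/\eps$ & $\frac{k}{\log k}\frac1\eps$\\ \hline
Support size & $S(p)/k$ & $\Dgk$ & $k$ & $k\log^2\frac1\eps$ & $\frac{k}{\log k}\log^2\frac1\eps$\\ \hline
Support coverage & $S_m(p)/m$ & $\Delta$ & $m$ & $m\log\frac1\eps$ & $\frac{m}{\log m}\log\frac1\eps$\\ \hline
Distance to $u$ & $\|p-u\|_1$ & $\Delta_\cX$ & $k$ & $k/\eps^2$ & $\frac{k}{\log k}\frac1{\eps^2}$\\ \hline
\end{tabular}
\caption{The four problems. In each, $O(\sqrt D)$ moments determine $f$ to within $\eps$.}
\label{tab}
\end{table}

The proof has two ingredients.
\begin{itemize}
\item Every Chebyshev moment of order $\ell\le n/2$ has an unbiased estimator that one sample can move by at most $2e^{2\ell^2/n}/n$. This is a statement about a single polynomial on all of $[0,1]$, so small and large probabilities need no separate treatment.
\item Each property is given, or approximated, by an explicit series in these moments, whose tail can be bounded in a few lines.
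\end{itemize}
The only outside tools in the analysis of PML are McDiarmid's inequality and elementary Fourier series. As in~\cite{ADOS17}, the matching lower bounds, which hold for all estimators, are quoted from the literature.

Section~\ref{sec:results} states the theorem, Section~\ref{sec:pml} recalls PML, and Section~\ref{sec:outline} sketches the argument. Sections~\ref{sec:moments} and~\ref{sec:opt} establish the two ingredients and finish the proof. Appendix~\ref{app} records the lower bounds.

\section{Formal definitions and results}
\label{sec:results}

For an estimator $\hat f$ and a class $\cP\subseteq\Delta$, let
\[
C^{\hat f}(f,\cP,\eps)=\min\bigl\{n:\ \Pr\bigl(|f(p)-\hat f(X^n)|\ge\eps\bigr)\le\tfrac13\ \text{ for all }p\in\cP\bigr\},
\]
and let $C^*(f,\cP,\eps)$ be the minimum over $\hat f$. We write $C^{\tp}$ when $\hat f=f(\tp)$. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide absolute constants. Approximate PML is defined in Section~\ref{sec:pml}.

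\begin{theorem}
\label{thm:main}
Let $f$, $\cP$, and $n_*$ be given by any row of Table~\ref{tab}.
\begin{enumerate}
\item[(a)] Let $0<\gamma<1/4$ and $c=1600/\gamma$. Suppose that
\[
n\ge c\,n_*\qquad\text{and}\qquad c\,n^{-1/4+\gamma}\le\eps\le1/2 .
\]
Then for each $p\in\cP$, with probability at least $1-e^{-\sqrt n}$, every $e^{-\sqrt n}$-approximate PML $\tp$ satisfies $|f(p)-f(\tp)|<\eps$.
\item[(b)] There are absolute constants $c,\eps_0>0$ such that, whenever $c/n_*^{0.2}<\eps\le\eps_0$, any $e^{-\sqrt n}$-approximate PML plug-in estimator satisfies
\[
C^{\tp}(f,\cP,\eps)\asymp C^*(f,\cP,\eps).
\]
\end{enumerate}
\end{theorem}

Part (b) is the main theorem of~\cite{ADOS17}. Part (a) gives their high-probability version at every larger sample size, including the extension to $\eps\gtrsim n^{-1/4+\gamma}$ that they note in a footnote. An upper limit on $\eps$ is implicit in their statement, since the normalized support needs no samples once $\eps>1/2$. The constant $\eps_0$ comes only from the quoted lower bounds.

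\section{PML: Profile maximum likelihood}
\label{sec:pml}

\subsection{Preliminaries}

Let $N_x$ be the number of occurrences of $x$ in $X^n$. The \emph{profile} $\varphi$ of $X^n$ is the multiset of nonzero values $N_x$. For instance, \emph{banana} has profile $\{1,2,3\}$. We write $p(\varphi)$ for the probability that $n$ samples from $p$ have profile $\varphi$.

Profiles are partitions of $n$, so their set $\Phi^n$ obeys the classical bound
\begin{equation}
\label{eq:count}
|\Phi^n|\le e^{3\sqrt n}.
\end{equation}
To see this, take $t=1/\sqrt n$ in
$|\Phi^n|e^{-tn}\le\prod_{j\ge1}(1-e^{-tj})^{-1}=\exp\sum_{r\ge1}\frac1{r(e^{tr}-1)}\le e^{2/t}$.

We also use McDiarmid's inequality~\cite{McD89}. If $F$ is a function of $n$ independent variables, and changing one of them changes $F$ by at most $b$, then
\begin{equation}
\label{eq:mcd}
\Pr(|F-\EE F|\ge t)\le2\exp\bigl(-2t^2/(nb^2)\bigr).
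\end{equation}

\subsection{Algorithm}

\begin{definition}
Given a profile $\varphi$, a distribution $\tp\in\cP$ is a \emph{$\beta$-approximate PML} if $\tp(\varphi)\ge\beta\sup_{q\in\cP}q(\varphi)$.
\end{definition}

The algorithm finds such a $\tp$ for the observed profile and returns $f(\tp)$. Call $\varphi\in\Phi^n$ \emph{plausible} under $q$ if $q(\varphi)\ge e^{-5\sqrt n}$. The next lemma is the counting step of~\cite{ADOS17}, and is all that we need to know about PML.

\begin{lemma}
\label{lem:plausible}
Let $p\in\cP$. With probability at least $1-e^{-\sqrt n}$, the observed profile is plausible under $p$ and under every $e^{-\sqrt n}$-approximate PML.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, the profiles with $p(\varphi)<e^{-4\sqrt n}$ have total probability at most $e^{-\sqrt n}$. Any other profile has $\tp(\varphi)\ge e^{-\sqrt n}p(\varphi)\ge e^{-5\sqrt n}$.
\end{proof}

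\section{Proof outline}
\label{sec:outline}

Let $T_\ell(y)$ be the Chebyshev polynomial of degree $\ell$ evaluated at $1-2y$, so that
\[
T_\ell(\sin^2\theta)=\cos2\ell\theta .
\]
Define the \emph{Chebyshev moments} of $p$ by
\[
\mu_\ell(p)=\sum_xG_\ell(p(x)),\qquad G_\ell(y)=\int_0^yT_\ell(s)\,ds .
\]
Since $|T_\ell|\le1$ on $[0,1]$ and $T_0=1$, we have $|\mu_\ell(p)|\le1$ and $\mu_0(p)=1$.

Section~\ref{sec:moments} shows that if one profile is plausible under two distributions, their $\ell$th moments differ by $O(e^{2\ell^2/n}n^{-1/4})$. This stays small until $\ell^2$ reaches a small multiple of $n\log n$. Section~\ref{sec:opt} shows that only the moments with $\ell^2\lesssim D$ matter. Setting $n\log n\asymp D$ gives each rate in Table~\ref{tab}.

\paragraph{Comparison to the analysis of binomial mixtures.}
The closest precedent is the work of Vinayak, Kong, Valiant, and Kakade~\cite{VKVK19} on maximum likelihood for populations of coins, later sharpened in~\cite{MMRS24}. The idea of expanding in Chebyshev polynomials on the whole interval and bounding their Bernstein coefficients appears there. In the Bernstein basis of degree $M$, their bound for $T_\ell$ is $(M+1)e^{\ell^2/M}$. We need $M=n-1$, where the factor $M+1$ would make the estimate vacuous. Lemma~\ref{lem:coef} has no such factor. Han and Shiragur~\cite{HS21} also obtain approximations with small coefficients, by their local construction.

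The other tools are classical. The kernel $\cos^{2M}$ in Lemma~\ref{lem:coef} is de la Vall\'ee Poussin's, and its connection with the Bernstein basis is known from the theory of Durrmeyer operators~\cite{BX91}. Truncating the Chebyshev expansion of a power, as we do for coverage, goes back to~\cite{NR76}; see also~\cite{SV14}. Truncated Chebyshev series for $y\log y$ were used to compute entropy in~\cite{WBS14}.

\section{Estimating moments via maximum likelihood}
\label{sec:moments}

Expanding $\bigl((e^{i\theta}+e^{-i\theta})/2\bigr)^{2M}$ gives
\begin{equation}
\label{eq:cos}
\cos^{2M}\theta=\sum_{r=-M}^{M}w_r\cos2r\theta,\qquad w_r=4^{-M}\binom{2M}{M+r}.
\end{equation}

\begin{lemma}
\label{lem:coef}
For $0\le\ell\le M$ there are numbers $a_0,\ldots,a_M$ with
\[
T_\ell(y)=\sum_{j=0}^Ma_j\binom Mjy^j(1-y)^{M-j}
\qquad\text{and}\qquad
|a_j|\le\frac{w_0}{w_\ell}\le\exp\Bigl(\frac{\ell^2}{M+1-\ell}\Bigr).
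\]
\end{lemma}

\begin{proof}
Let $y=\sin^2\theta$ and let $\psi$ be uniform on $[-\pi,\pi]$. By~\eqref{eq:cos} and orthogonality,
\[
w_\ell T_\ell(y)=\EE\bigl[\cos(2\ell\psi)\cos^{2M}(\theta-\psi)\bigr].
\]
Expand $\cos^{2M}(\theta-\psi)=(\sin\theta\sin\psi+\cos\theta\cos\psi)^{2M}$. Terms with an odd power of $\sin\psi$ have mean zero, which leaves
\[
w_\ell T_\ell(y)=\sum_{j=0}^Mb_{\ell,j}\,y^j(1-y)^{M-j},\qquad
b_{\ell,j}=\binom{2M}{2j}\EE\bigl[\cos(2\ell\psi)\sin^{2j}\psi\,\cos^{2M-2j}\psi\bigr].
\]
Since $|\cos2\ell\psi|\le1$, we have $|b_{\ell,j}|\le b_{0,j}$. For $\ell=0$ the left side is $w_0=w_0(y+(1-y))^M$. The polynomials $y^j(1-y)^{M-j}$ are linearly independent, so $b_{0,j}=w_0\binom Mj$. This gives $|a_j|\le w_0/w_\ell$. Finally,
\[
\frac{w_0}{w_\ell}=\prod_{i=1}^\ell\Bigl(1+\frac{2i-1}{M+1-i}\Bigr)\le\exp\Bigl(\frac{\ell^2}{M+1-\ell}\Bigr).\qedhere
\]
\end{proof}

\begin{theorem}
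\label{thm:moments}
If some $\varphi\in\Phi^n$ is plausible under both $p$ and $q$, then for $1\le\ell\le n/2$,
\[
|\mu_\ell(p)-\mu_\ell(q)|\le7e^{2\ell^2/n}\,n^{-1/4}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:coef} with $M=n-1$, so that $|a_j|\le B:=e^{2\ell^2/n}$. Define a function of the profile by
\[
\hat\mu=\sum_xA(N_x),\qquad A(i)=\frac1n\sum_{0\le j<i}a_j .
\]
The derivative of $\Pr(\Bin(n,y)>j)$ in $y$ is $n\binom{n-1}jy^j(1-y)^{n-1-j}$. Hence
\[
\EE A(\Bin(n,y))=\frac1n\sum_{j=0}^{n-1}a_j\Pr(\Bin(n,y)>j)
\]
has derivative $T_\ell(y)$ and vanishes at $0$, so it equals $G_\ell(y)$. As $\sum_x|A(N_x)|\le B$, we may sum over $x$ to get $\EE_p\hat\mu=\mu_\ell(p)$.

Replacing one sample changes at most two counts, each by one, and so moves $\hat\mu$ by at most $2B/n$. With $t=3.5Bn^{-1/4}$, inequality~\eqref{eq:mcd} gives
\[
\Pr\nolimits_p\bigl(|\hat\mu-\mu_\ell(p)|\ge t\bigr)\le2e^{-6.125\sqrt n}<e^{-5\sqrt n}.
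\]
A plausible profile is too likely to belong to this event, so $|\hat\mu(\varphi)-\mu_\ell(p)|<t$. The same holds for $q$, and the triangle inequality completes the proof.
\end{proof}

\section{Sample optimality of PML}
\label{sec:opt}

It remains to pass from moments to properties. This step involves no sampling.

\begin{lemma}
\label{lem:four}
Let $d\ge1$ be an integer, and suppose $|\mu_\ell(p)-\mu_\ell(q)|\le\eta$ for all $\ell\le d$. Then for all $k,m\ge2$,
\begin{align}
|S_m(p)-S_m(q)|/m&\le\eta+4e^{-d^2/m}&&\text{if }p,q\in\Delta,\label{eq:cov}\\
|S(p)-S(q)|/k&\le e^{-m/k}+\tfrac mk\bigl(\eta+4e^{-d^2/m}\bigr)&&\text{if }p,q\in\Dgk,\label{eq:sup}\\
|H(p)-H(q)|&\le2\eta\log(ed)+4k/d^2&&\text{if }p,q\in\Delta_k,\label{eq:ent}\\
\bigl|\,\|p-u\|_1-\|q-u\|_1\bigr|&\le2\eta\log(ed)+8\sqrt k/d&&\text{if }p,q\in\Delta_\cX.\label{eq:uni}
\end{align}
\end{lemma}

We prove the four bounds in pairs.

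\subsection{Support and support coverage}

\begin{proof}[Proof of~\eqref{eq:cov} and~\eqref{eq:sup}]
With $M=m-1$, identity~\eqref{eq:cos} reads $(1-y)^{m-1}=\sum_rw_rT_{|r|}(y)$. Integrating from $0$ to $p(x)$ and summing over $x$ gives
\[
S_m(p)/m=\sum_rw_r\,\mu_{|r|}(p).
\]
The weights $w_r$ are the law of $\Bin(2M,\frac12)-M$, so $\sum_{|r|>d}w_r\le2e^{-d^2/m}$ by~\eqref{eq:mcd}. The moments of $p$ and $q$ differ by at most $\eta$ for $|r|\le d$, and by at most $2$ otherwise. This proves~\eqref{eq:cov}. For $p\in\Dgk$,
\begin{equation}
\label{eq:SSm}
0\le S(p)-S_m(p)=\sum_{x:\,p(x)>0}(1-p(x))^m\le ke^{-m/k},
\end{equation}
so~\eqref{eq:sup} follows from~\eqref{eq:cov}.
\end{proof}

\subsection{Entropy and distance to uniformity}

\begin{proof}[Proof of~\eqref{eq:ent} and~\eqref{eq:uni}]
Both $H(p)$ and $\|p-u\|_1-1$ are sums $\sum_xg(p(x))$ of at most $k$ terms, with $g(y)=-y\log y$ and $g(y)=|y-\frac1k|-\frac1k$ respectively. In both cases $g(0)=0$, and $g'(\sin^2\theta)$ lies in $L^2[0,\pi/2]$ with a familiar cosine series $\sum_{\ell\ge0}c_\ell\cos2\ell\theta$. For $\ell\ge1$ the coefficients are as follows.
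\begin{itemize}
\item For entropy, $g'(\sin^2\theta)=-1-2\log\sin\theta$ and $c_\ell=2/\ell$.
\item For distance, $g'(\sin^2\theta)=\operatorname{sign}(\theta-\theta_0)$ with $\sin^2\theta_0=1/k$, and $c_\ell=-\frac4{\pi\ell}\sin2\ell\theta_0$.
\end{itemize}
A series converging in $L^2$ can be integrated termwise against $dy=\sin2\theta\,d\theta$. Thus $g=\sum_\ell c_\ell G_\ell$ pointwise, and
\[
\sum_xg(p(x))=\sum_{\ell\ge0}c_\ell\,\mu_\ell(p).
\]
As $\mu_0=1$ and $|c_\ell|\le2/\ell$, the terms with $\ell\le d$ contribute at most $2\eta\log(ed)$ to the difference between $p$ and $q$. We bound the tails for $p$ and $q$ separately, using
\begin{equation}
\label{eq:G}
G_\ell(y)=\int_0^\theta\cos2\ell t\,\sin2t\,dt,\qquad y=\sin^2\theta,\quad0\le\theta\le\pi/2 .
\end{equation}

\emph{Entropy.} For $\ell\ge2$ the integral equals $v_{\ell+1}-v_{\ell-1}$, where $v_j=\frac{\sin^2j\theta}{2j}\in[0,\frac1{2j}]$. So for every $L>d$,
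\[
\Bigl|\sum_{\ell=d+1}^LG_\ell(y)\Bigr|=|v_{L+1}+v_L-v_{d+1}-v_d|\le\frac1d .
\]
Since $c_\ell=2/\ell$ decreases to $0$, summation by parts gives $|\sum_{\ell>d}c_\ell G_\ell(y)|\le2/d^2$. Summing over at most $k$ symbols, each tail is at most $2k/d^2$. This proves~\eqref{eq:ent}.

\emph{Distance to uniformity.} Integrating~\eqref{eq:G} by parts,
\[
|G_\ell(y)|=\Bigl|\frac{\sin2\ell\theta\,\sin2\theta}{2\ell}-\frac1\ell\int_0^\theta\sin2\ell t\,\cos2t\,dt\Bigr|\le\frac{2\theta}\ell\le\frac{\pi\sqrt y}\ell .
\]
By Cauchy--Schwarz, $|\mu_\ell(p)|\le\pi\sqrt k/\ell$. Each tail is therefore at most $\sum_{\ell>d}4\sqrt k/\ell^2\le4\sqrt k/d$. This proves~\eqref{eq:uni}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Part (a)]
Set
\[
d=\Bigl\lfloor\tfrac12\sqrt{\gamma n\log n}\Bigr\rfloor,\qquad\eta=7n^{-1/4+\gamma/2}.
\]
The condition on $\eps$ forces $n\ge c$, so $20\le d\le n/2$ and $d^2\ge\gamma n\log n/8$. Also $e^{2d^2/n}\le n^{\gamma/2}$. By Lemma~\ref{lem:plausible} and Theorem~\ref{thm:moments}, with probability at least $1-e^{-\sqrt n}$ the hypothesis of Lemma~\ref{lem:four} holds for $p$ and every $e^{-\sqrt n}$-approximate PML $q=\tp$.

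In every row of Table~\ref{tab}, $D\ge K/3$. Hence $n\ge K/\log K\ge\sqrt K$, and $n\log n\ge cD/2$. Using this and $\log n\le(2/\gamma)n^{\gamma/2}$, we obtain
\[
d^2\ge100D\qquad\text{and}\qquad\eta\log n\le\eps/100 .
\]
Since $\log(ed)\le2\log n$, Lemma~\ref{lem:four} bounds the error by $0.08\eps$ for entropy, by $0.84\eps$ for distance to uniformity, and by $0.01\eps+4\eps^{100}$ for coverage.

For support size take $m=\lceil2k\log\frac1\eps\rceil$. Then $m/k\le3\log\frac1\eps\le\min\{\log n,3/\eps\}$ and $d^2/m\ge33\log\frac1\eps$, so the error is at most $\eps^2+0.01\eps+12\eps^{32}$. All four bounds are below $\eps$ when $\eps\le1/2$.
\end{proof}

\begin{proof}[Part (b)]
Part (a) with $\gamma=0.05$ and $n=\lceil cn_*\rceil$ gives $C^*\le C^{\tp}\lesssim n_*$. The known lower bounds in Appendix~\ref{app} give $C^*\gtrsim n_*$.
\end{proof}

\section{Discussion and future directions}

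The four rates have a common explanation: a plausible profile fixes about $\sqrt{n\log n}$ moments, and the properties differ only in how many moments they need. The argument applies unchanged to any method that returns a distribution in $\cP$ under which the observed profile is plausible.

The threshold $n^{-1/4}$ comes from using~\eqref{eq:mcd} at probability $e^{-\Theta(\sqrt n)}$, the scale of both the number of profiles and the slack allowed in approximate PML. We do not recover the later range $\eps\gg n^{-1/3}$ of~\cite{HS21} for exact PML. It would be interesting to find an equally short replacement for their chaining argument.

\appendix
\section{Known lower bounds}
\label{app}

We record why $C^*\gtrsim n_*$ in the range of Theorem~\ref{thm:main}(b). Every row has $n_*\le2K/\eps^2$, so $\eps>c/n_*^{0.2}$ implies $\eps\ge K^{-1/3}$. Assume therefore that $K^{-1/3}\le\eps\le\eps_0$, with $\eps_0$ a small absolute constant. Taking a median of independent runs raises the success probability from $2/3$ to $0.9$ at a constant cost in samples.

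\begin{description}
\item[Entropy.] Estimating $H$ over $\Delta_k$ to within $\eps$ with probability $0.9$ requires $\Omega(k/(\eps\log k))$ samples~\cite[Theorem~1 and Eq.~(4)]{WY16}.

\item[Support size.] For $1/k\le\eps\le1/3$, an integer-valued estimator of $S$ over $\Dgk$ whose error is below $\eps k$ with probability $0.9$ requires $\Omega(\frac k{\log k}\log^2\frac1\eps)$ samples~\cite[Theorem~2]{WY19}. Rounding a real-valued estimate at most doubles its error.

\item[Distance to uniformity.] Distinguishing $\|p-u\|_1\le\eps$ from $\|p-u\|_1\ge4\eps$ with probability $4/5$ requires $\Omega(k/(\eps^2\log k))$ samples. This is the case $\eps_1=\eps$, $\eps_2=4\eps$ of the lower bound for tolerant uniformity testing in~\cite{CJKL22}; see~\cite{JHW18} for squared error. An $\eps$-accurate estimator yields such a test.

\item[Support coverage.] The rate is due to~\cite{OSW16}, and the form needed here follows from the bound for support size. Let $L=\log\frac1\eps$ and $k=\lfloor m/L\rfloor$, so that $k\ge m/(2L)\ge\sqrt m$. By~\eqref{eq:SSm}, an estimate of $S_m$ to within $\eps m$ estimates $S$ on $\Dgk$ to within $\eps m+\eps k\le(2L+1)\eps k\le\sqrt\eps\,k$. As $\sqrt\eps\ge1/k$, this requires $\Omega(kL^2/\log k)=\Omega(mL/\log m)$ samples.
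\end{description}

\end{document}
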